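# Descartes' rule of signs for hypergeometric weights, and perfectness of the mixed Jacobi and Laguerre systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mañas constructed mixed-type multiple orthogonal forms for Wolfs's hypergeometric weights at near-diagonal multi-indices. We remove the restriction on the multi-index in an explicit region of real parameters. There we prove that the sequence $w_1,\dots,w_q,xw_1,\dots,xw_q,\dots$ satisfies Descartes' rule of signs. It follows that the mixed Jacobi and Laguerre systems are perfect, that their forms have simple interlacing zeros, and that the explicit formulas extend to every multi-index. In the Jacobi case the region is exact for Descartes' rule, apart from finitely many hyperplanes. We also determine exactly when the weights are an AT-system at all near-diagonal indices.

## 1. Introduction

### 1.1. Setting

Let $q=r+s\ge1$ with $r,s\ge0$, and fix real parameters
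$$a_1\le\dots\le a_q,\qquad b_1<\dots<b_r,\qquad a_j\le b_j\quad(j\le r).$$
Put $\Delta=(0,1)$ if $s=0$ (the Jacobi case) and $\Delta=(0,\infty)$ if $s\ge1$ (the Laguerre case). Write $\hat f(z)=\int_\Delta x^{z-1}f(x)\,dx$ and
$$G(z)=\frac{\prod_{i=1}^q\Gamma(z+a_i)}{\prod_{j=1}^r\Gamma(z+b_j)}.$$
For a real number $\kappa$, define weights by
$$\hat w_j(z)=\frac{G(z)}{z+b_j}\quad(1\le j\le r),\qquad \hat w_{r+l}(z)=(z+\kappa)^{l-1}G(z)\quad(1\le l\le s).$$
For $\kappa=0$ these are the Jacobi and Laguerre I weights of [M1], which come from [W]. Sorting the parameters loses nothing, and two equal $b_j$ would give two equal weights. Set
$$\phi_{kq+j}=x^kw_j\qquad(k\ge0,\ 1\le j\le q).$$

For $\mathbf m\in\mathbb N_0^q$, let $V_{\mathbf m}$ be the span of the $x^kw_j$ with $0\le k<m_j$. We call $\mathbf m$ an *AT index* if every nontrivial combination of these functions has at most $|\mathbf m|-1$ zeros in $\Delta$, counted with multiplicity. We call $\mathbf m$ *admissible* if $|m_i-m_j|\le1$ for all $i,j$ and $m_{r+1}\ge\dots\ge m_q$. This is the near-diagonal range of [W, M1].

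Let $\alpha_1,\dots,\alpha_p$ be real, with $\alpha_i+a_1>-1$ and $\alpha_i-\alpha_h\notin\mathbb Z$ for $i\ne h$. For $\mathbf n\in\mathbb N_0^p$, let $U_{\mathbf n}$ be the span of the $x^{\alpha_i+l}$ with $0\le l<n_i$. With respect to $\int_\Delta fg\,dx$, the *mixed forms* are:

- for $|\mathbf n|=|\mathbf m|+1$, a nonzero $\mathcal A_{\mathbf n,\mathbf m}\in U_{\mathbf n}$ orthogonal to $V_{\mathbf m}$;
- for $|\mathbf m|=|\mathbf n|+1$, a nonzero $\mathcal B_{\mathbf n,\mathbf m}\in V_{\mathbf m}$ orthogonal to $U_{\mathbf n}$.

### 1.2. Previous results

The main theorems of Mañas [M1] give both forms explicitly for admissible $\mathbf m$. Their zeros are located in the Jacobi case when all gaps $b_j-a_j$ are integers. Perfectness and interlacing are stated there under the unverified hypothesis that every $\mathbf m$ is an AT index.

Wolfs [W, Propositions 2.3 and 3.3] obtained the AT property for admissible $\mathbf m$ when every gap lies in $\mathbb N_0\cup(|\mathbf m|-1,\infty)$, subject to nondegeneracy conditions (see [M1] for the Laguerre case). To cover all admissible indices, this requires integer gaps. He identifies the gap condition as the bottleneck of his method, since the beta kernels it uses are totally positive of the required order only for these values.

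For $q=2$, Lima and Loureiro [LL1, LL2] showed that closely related pairs of weights are Nikishin systems, and hence AT at all indices. For $q\ge3$ I know of no such result beyond degenerate cases such as $w_j=x^{b_j}$.

Most recently, Mañas [M2] proved that the step-line Jacobi recurrence matrix is banded totally positive exactly when $a_q<b_1+1$ and the $\alpha_i$ span less than one. He also characterized positivity of its bidiagonal factors. That positivity does not imply the AT property, as the example after Theorem C shows.

### 1.3. New results

Consider the condition
$$a_{q-1}\le b_1,\qquad a_q<b_1+1,\qquad a_{s-1}\le\kappa,\tag{H}$$
where an inequality is omitted if one of its parameters does not exist. For $s\le1$ it holds whenever $\max a_i\le\min b_j$.

**Theorem A (Descartes' rule).** *Assume (H). Then every Wronskian $W(\phi_{n_1},\dots,\phi_{n_k})$ with $n_1<\dots<n_k$ is positive on $\Delta$. Hence the number of zeros in $\Delta$ of a nontrivial finite sum $\sum c_n\phi_n$, counted with multiplicity, is at most the number of sign changes of $(c_n)$. In particular, every $\mathbf m\in\mathbb N_0^q$ is an AT index.*

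*Conversely, if $s=0$, the $2q$ numbers $a_i,b_j$ are distinct, and all these Wronskians are positive, then (H) holds.*

To state the formulas for the forms, put
$$G_{\mathbf m}(z)=G(z)\Big/\prod_{j\le r}(z+b_j)_{m_j}.$$
Given $\mathbf n$, let $Z=\{\alpha_i+l+1:1\le i\le p,\ 0\le l<n_i\}$, and put
$$\omega(z)=\prod_{\zeta\in Z}(z-\zeta),\qquad \langle f\rangle=\sum_{\zeta\in Z}\frac{f(\zeta)}{\omega'(\zeta)}.$$
Given $\mathbf m$, choose any admissible $\boldsymbol\mu\le\mathbf m$ and put $d=|\mathbf m|-|\boldsymbol\mu|$. Let $\rho_1,\dots,\rho_d$ be the rational functions $\hat w_j(z+k)/G_{\boldsymbol\mu}(z)$ with $\mu_j\le k<m_j$. Define
$$Q(z)=\begin{vmatrix}1&\cdots&z^d\\ \langle\rho_1\rangle&\cdots&\langle z^d\rho_1\rangle\\ \vdots&&\vdots\\ \langle\rho_d\rangle&\cdots&\langle z^d\rho_d\rangle\end{vmatrix},\qquad 
R(z)=\begin{vmatrix}\rho_1(z)&\cdots&\rho_d(z)\\ \langle\rho_1\rangle&\cdots&\langle\rho_d\rangle\\ \vdots&&\vdots\\ \langle z^{d-2}\rho_1\rangle&\cdots&\langle z^{d-2}\rho_d\rangle\end{vmatrix}.$$

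**Theorem B (the mixed forms at every multi-index).** *Assume (H). The following hold for all $\mathbf n,\mathbf m$ with the appropriate balance.*

1. *Each form is unique up to a scalar, and all its coefficients are nonzero. In particular, every polynomial component has maximal degree.*
2. *$\mathcal A_{\mathbf n,\mathbf m}$ has exactly $|\mathbf m|$ zeros in $\Delta$, and $\mathcal B_{\mathbf n,\mathbf m}$ has exactly $|\mathbf n|$. They are simple, and they strictly interlace with the zeros of the form of the same kind with index $(\mathbf n+\mathbf e_i,\mathbf m+\mathbf e_j)$.*
3. *Up to nonzero scalars,*
$$\mathcal A_{\mathbf n,\mathbf m}(x)=\sum_{\zeta\in Z}\frac{Q(\zeta)\,x^{\zeta-1}}{\omega'(\zeta)\,G_{\boldsymbol\mu}(\zeta)},\qquad 
\hat{\mathcal B}_{\mathbf n,\mathbf m}(z)=G_{\boldsymbol\mu}(z)\Bigg(R(z)-\sum_{\zeta\in Z}\frac{R(\zeta)\,\omega(z)}{\omega'(\zeta)(z-\zeta)}\Bigg).$$
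*For $d=0$ the last bracket is replaced by $\omega(z)$.*

The case $d=0$ recovers the contour and Mellin formulas of [M1].

At admissible indices we obtain a complete classification. Write $t_+=\max(t,0)$ and
$$\Theta(\xi)=\sum_{i=1}^q\lfloor\xi-a_i\rfloor-\sum_{j=1}^r\lfloor\xi-b_j\rfloor_+ .$$

**Theorem C (exact near-diagonal criterion).** *Every admissible index is an AT index if and only if both of the following hold:*

- (N) *no difference $a_i-b_j$ is a positive integer;*
- (Z) *either $G$ has no zeros, or its largest zero $-b_*$ satisfies $\Theta(b_*)\ge-1$.*

*In that case, part 2 of Theorem B holds whenever the $\mathbf m$-indices involved are admissible.*

Integer gaps give a $G$ without zeros, which is Wolfs's case. If $r\ge1$ and no $a_i-b_j$ is an integer, then $b_*=b_1$ and the criterion is
$$\sum_{i=1}^q\lfloor b_1-a_i\rfloor\ge-1.\tag{1}$$
For example, the Jacobi parameters $a=(0,0.4,0.6)$, $b=(0.2,0.5,0.7)$ satisfy $a_q<b_1+1$ but violate (1).

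**Corollary D.** *Suppose $r\ge1$, $s\le1$, $b_1<a_1+1$, and $b_1\ne a_i$ for all $i$. Then every $\mathbf m\in\mathbb N_0^q$ is an AT index if and only if (H) holds.*

*Proof.* Sufficiency is Theorem A. Conversely, Theorem C gives (N), so no $b_1-a_i$ is an integer. Thus $b_*=b_1$, and (Z) becomes (1). Every term of (1) is at most $0$, so $a_{q-1}\le b_1$ and $a_q\le b_1+1$. Condition (N) excludes equality in the last inequality. ∎

In general I do not determine the exact region in which *all* indices are AT. It lies between the regions of Theorems A and C.

## 2. Preliminaries

Put $D=-x\,d/dx$, so that $D=d/dy$ for $y=-\log x$. Let $\Pi_k$ denote the real polynomials of degree less than $k$.

Let $c_j\le d_j$ for $j\le r$. If $s=0$, assume also that $\sigma=\sum(d_j-c_j)>0$. Write $w[c_1,\dots,c_q;d_1,\dots,d_r]$ for the function with Mellin transform $\prod\Gamma(z+c_i)/\prod\Gamma(z+d_j)$. This Meijer $G$-function is a Mellin convolution of beta and gamma densities, and is positive and real analytic on $\Delta$.

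For $s=0$ it equals $y^{\sigma-1}$ times a function that is analytic and positive at $y=0$. For $s\ge1$ it is asymptotic to $Cx^\theta\exp(-sx^{1/s})$ as $x\to\infty$ in a sector about the positive axis, so this relation may be differentiated. Near $0$ it is the sum of its residue series. See [Lu, Chapter V].

For $N=|\mathbf m|\ge1$, let $g_{\mathbf m}$ be the function of this kind with Mellin transform $G_{\mathbf m}$. When $s=0$ it has $\sigma\ge N$. The facts above give the following.

**(F1)** For $0\le k<N$, the function $D^kg_{\mathbf m}$ has Mellin transform $z^kG_{\mathbf m}$ and is positive near the right endpoint of $\Delta$. If also $k\ge1$, then $D^{k-1}g_{\mathbf m}=o(D^kg_{\mathbf m})$ there.

**(F2)** If $P\in\Pi_N$ and the largest pole of $PG_{\mathbf m}$ has leading term $C(z+\lambda)^{-l}$, then $P(D)g_{\mathbf m}\sim Cx^\lambda y^{l-1}/(l-1)!$ as $x\to0$.

We also use two classical facts about smooth functions on an interval.

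**(W1)** If $W(f_1,\dots,f_k)$ has no zeros for each $k\le N$, then every nontrivial combination of $f_1,\dots,f_N$ has at most $N-1$ zeros, counted with multiplicity [KS, Chapter XI, Theorem 1.1].

**(W2)** If all $W(f_{n_1},\dots,f_{n_k})$ with $n_1<\dots<n_k$ are positive, then $(f_n)$ satisfies Descartes' rule of signs, with zeros counted with multiplicity [PS, Part V, Problems 87–90].

In the situation of (W2), the determinants $\det[f_{n_i}(x_j)]$ with $x_1<\dots<x_k$ cannot vanish. Letting the points coalesce shows that they are positive.

The first lemma is contained in [W, M1]. We include the short proof.

**Lemma 1.** *The $\phi_n$ are linearly independent if and only if (N) holds. In that case $V_{\mathbf m}=\Pi_{|\mathbf m|}(D)g_{\mathbf m}$ for every admissible $\mathbf m\ne0$.*

*Proof.* Let $\mathbf m$ be admissible and $N=|\mathbf m|$. For $0\le k<m_j$, the quotient $\hat w_j(z+k)/G_{\mathbf m}(z)$ equals
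$$P_{j,k}(z)=\prod_{i}(z+a_i)_k\prod_{h\le r}(z+b_h+k)_{m_h-k}\times\begin{cases}(z+b_j+k)^{-1},&j\le r,\\ (z+k+\kappa)^{j-r-1},&j>r.\end{cases}$$
By admissibility it lies in $\Pi_N$. Let $j$ be the last index at which $m_j$ is maximal, and let $k=m_j-1$. Then $\mathbf m-\mathbf e_j$ is admissible. Suppose its quotients form a basis of $\Pi_{N-1}$.

If $j>r$, the quotients for $\mathbf m$ other than $P_{j,k}$ span $\Pi_{N-1}$, and $P_{j,k}$ has degree $N-1$. We obtain a basis of $\Pi_N$.

If $j\le r$, they span $(z+b_j+k)\Pi_{N-1}$, and $P_{j,k}(-b_j-k)$ is a nonzero multiple of $\prod_i(a_i-b_j-k)_k$. We obtain a basis exactly when no $a_i-b_j$ lies in $\{1,\dots,k\}$. Induction on $N$ gives both claims. ∎

**Lemma 2 (limits).** (a) *Let $u_L\ge0$ on $(0,\infty)$. Suppose that, on a common vertical line of absolute convergence,*
$$\hat u_L(z)=\hat u(z)\,\frac{\prod_j\Gamma(z+L+\theta_j')}{\prod_i\Gamma(z+L+\theta_i)},$$
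*where the real numbers $\theta_i,\theta'_j$ are fixed and the denominator has $s$ more factors than the numerator. Then $C_Lu_L(x/L^s)\to u$ as distributions when $L\to\infty$, for suitable $C_L>0$.*

(b) *Let $u_{i,L}\to u_i$ as distributions on $\Delta$, with $u_1,\dots,u_k$ continuous. If $\det[u_{i,L}(x_j)]\ge0$ whenever $x_1<\dots<x_k$, then the same holds for the $u_i$.*

*Proof.* (a) Since $\Gamma(z+L+\theta)/\Gamma(L+\theta)\sim L^z$, suitable constants give $C_LL^{sz}\hat u_L(z)\to\hat u(z)$ on the line. Positivity bounds these transforms by their values at the real point of the line. Parseval's formula and dominated convergence finish the proof.

(b) Integrate the $j$-th column against a nonnegative test function supported near $x_j$, pass to the limit, and shrink the supports. ∎

The Wronskian of a finite-dimensional space is defined up to a nonzero constant. The zero space has Wronskian $1$.

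**Lemma 3 (exchange).** *Let $U,U'$ be $k$-dimensional spaces of real analytic functions on an open interval, with $\dim(U\cap U')=k-1$. Suppose that none of the Wronskians of $U\cap U'$, $U$, $U'$, $U+U'$ changes sign. Then $W(U)$ and $W(U')$ have the same zeros, with the same multiplicities.*

*Proof.* By analyticity, none of the four Wronskians vanishes identically. Put $F=W(U')/W(U)$. For suitable bases, Jacobi's identity gives
$$F'=\frac{W(U\cap U')\,W(U+U')}{W(U)^2}.$$
So $F'/F$ does not change sign. At a zero or pole $x_0$ of $F$ we would have $F'/F\sim l/(x-x_0)$ with $l\ne0$, which does change sign. ∎

Finally we record an elementary observation.

**(E)** Suppose $F$ takes nonzero values of alternating sign at $k\ge1$ points. Suppose $H$ is continuous and nonzero near an endpoint of $\Delta$, and $F=o(H)$ there. Then, for all small $\varepsilon\ne0$ of a suitable sign, $F+\varepsilon H$ alternates at the same $k$ points and at one more point near that endpoint.

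## 3. Proof of the direct part of Theorem A

Call a sequence of functions $(h_n)_{n\ge1}$ *cyclic* if $h_{n+q}=xh_n$. Call it *TN* if $\det[h_{n_i}(x_j)]\ge0$ whenever $n_1<\dots<n_k$ and $x_1<\dots<x_k$.

Let $(\psi_n)$ be the cyclic sequence with
$$\hat\psi_j(z)=G(z)\,\frac{\prod_{i<j}(z+a_i)}{\prod_{h\le\min(j,r)}(z+b_h)}\qquad(1\le j\le q).$$
This is a rational Newton basis, of the kind used for moment matrices in [M2]. We show that $(\psi_n)$ is TN, transfer this to $(\phi_n)$, and then prove strictness. The cyclic parameter shifts below are modelled on those used for branched continued fractions in [PSZ, Li].

### Step 1. The Newton basis in the Jacobi case

**Proposition 4.** *Let $s=0$. Let the $a_i,b_j$ be any real numbers with $a_i<b_j$ for $i<j$, and $a_i<b_j+1$ for all $i,j$. Then $(\psi_n)$ is TN on $(0,1)$.*

*Proof.* Extend the parameters by $a_{n+q}=a_n+1$ and $b_{n+q}=b_n+1$. Then $a_i<b_j$ for all $1\le i<j$. For $n,d\ge1$ put
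$$f^d_n=w[a_n,\dots,a_{n+q-1};\,b_{n+d},\dots,b_{n+d+q-1}].$$
Each $f^d=(f^d_n)_n$ is a cyclic sequence of positive functions, and $f^1=\psi$.

The functional equation of $\Gamma$ gives $\hat f^d_n=(z+b_{n+d})\hat f^{d+1}_n$ and $\hat f^d_{n+1}=(z+a_n)\hat f^{d+1}_n$. Therefore
$$f^d_n-f^d_{n+1}=\gamma^d_nf^{d+1}_n,\qquad \gamma^d_n=b_{n+d}-a_n>0.\tag{2}$$
The numbers $\gamma_n^d$ are $q$-periodic in $n$. For a cyclic sequence $h$, define a cyclic sequence $S_dh$ by
$$(S_dh)_n=\sum_{l\ge n}\gamma^d_lh_l .$$
The series converges geometrically for $0<x<1$. Summing (2) gives $f^d=S_df^{d+1}$.

*The operator $S_d$ preserves TN.* Subtracting consecutive rows gives, with $n_{k+1}=\infty$,
$$\det[(S_dh)_{n_i}(x_j)]=\sum_{\substack{l_1,\dots,l_k\\ n_i\le l_i<n_{i+1}}}\gamma^d_{l_1}\cdots\gamma^d_{l_k}\det[h_{l_i}(x_j)].$$

*The operator $S_d$ contracts ratios.* This is Doeblin's argument. Fix $x\in(0,1)$ and let $h$ be positive and cyclic. The ratios $\eta_l=h_l/f^{d+1}_l$ and $\eta_n'=(S_dh)_n/f_n^d$ are $q$-periodic. For $1\le n\le q$,
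$$(1-x)(S_dh)_n=\sum_{l=1}^qk_{nl}\gamma_l^dh_l,$$
where $k_{nl}=1$ for $l\ge n$ and $k_{nl}=x$ for $l<n$. Put $v_l=\gamma_l^df_l^{d+1}$. Then $\eta'_n=\sum_l\pi_{nl}\eta_l$, where
$$\pi_{nl}=\frac{k_{nl}v_l}{\sum_{i=1}^qk_{ni}v_i}\ \ge\ x\,\frac{v_l}{\sum_{i=1}^qv_i}.$$
The rows of $(\pi_{nl})$ are thus probability vectors with a common part of mass $x$. Hence
$$\min\eta'\ge\min\eta,\qquad \max\eta'-\min\eta'\le(1-x)(\max\eta-\min\eta).\tag{3}$$

Now take $h_n=x^{n/q}$. This sequence is TN because its minors are generalized Vandermonde determinants. So $h^{(K)}=S_1\cdots S_Kh$ is TN for every $K$. We compare it with $\psi=S_1\cdots S_Kf^{K+1}$.

Both $h$ and $f^{K+1}$ are cyclic and decreasing in $n$, the latter by (2). Therefore the ratios $h_n/f_n^{K+1}$ differ from one another by a factor of at most $x^{-2}$. Applying (3) $K$ times gives
$$1\le\frac{\max_nh^{(K)}_n/\psi_n}{\min_nh^{(K)}_n/\psi_n}\le1+(1-x)^Kx^{-2}.$$
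Thus $h_n^{(K)}/h_1^{(K)}\to\psi_n/\psi_1$ pointwise. Multiplication by a positive function of $x$ and pointwise limits both preserve TN. ∎

Condition (H) implies the hypotheses of Proposition 4, since $a_i\le a_{q-1}\le b_1<b_j$ for $i<j$.

### Step 2. The Newton basis in the Laguerre case

Let $s\ge1$ and adjoin parameters $b_{r+1}=\dots=b_q=L$. For large $L$, Proposition 4 applies to the enlarged list. It gives a TN sequence $(\psi_{n,L})_n$, which we extend by zero for $x\ge1$. For $n=kq+j$,
$$\hat\psi_{n,L}(z)=\hat\psi_n(z)\Big/\prod_{l=1}^s\Gamma(z+L+\theta_l),$$
where the $\theta_l\in\{k,k+1\}$ do not depend on $L$. By Lemma 2, $(\psi_n)$ is TN on $(0,\infty)$.

### Step 3. From $\psi$ to $\phi$

This step is a form of knot insertion from spline theory. Put $\beta_h=z+b_h$ for $h\le r$ and $\beta_h=1$ for $h>r$. Put $t_k=b_k$ for $k\le r$ and $t_k=\kappa$ for $k>r$. By (H),
$$a_i\le t_k\quad\text{whenever } i+k\le q.$$
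For $0\le k\le q-1$, let $(t^k_1,\dots,t^k_{q-1})=(t_1,\dots,t_k,a_1,\dots,a_{q-1-k})$, and define
$$\hat u_j^k=G\,\frac{\prod_{h<j}(z+t_h^k)}{\prod_{h\le j}\beta_h}\qquad(1\le j\le q).$$
Then $u^0_j=\psi_j$ and $u_j^{q-1}=w_j$. For $j\le k$ we have $u_j^k=u_j^{k-1}$.

For $j>k\ge1$, the transforms $\hat u^k_j$, $\hat u_j^{k-1}$, $\hat u_{j-1}^{k-1}$ equal one common factor times $z+t_k$, $z+a_{j-k}$, $\beta_j$ respectively. Moreover $z+t_k=\lambda(z+a_{j-k})+\lambda'\beta_j$, where
$$(\lambda,\lambda')=\Big(\frac{b_j-t_k}{b_j-a_{j-k}},\ \frac{t_k-a_{j-k}}{b_j-a_{j-k}}\Big)\ \text{ if } j\le r,\qquad (\lambda,\lambda')=(1,\ t_k-a_{j-k})\ \text{ if } j>r.$$
In both cases $\lambda>0$ and $\lambda'\ge0$, and $u_j^k=\lambda u_j^{k-1}+\lambda'u_{j-1}^{k-1}$.

So the cyclic extension of $u^k$ arises from that of $u^{k-1}$ by a nonnegative bidiagonal matrix. Such a matrix has nonnegative minors. By the Cauchy–Binet formula, $(\phi_n)$ is TN.

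### Step 4. Strict positivity

For a finite set $I$ of indices, let $W_I$ be the Wronskian of $(\phi_n)_{n\in I}$ in increasing order. Letting the points coalesce in Step 3 gives $W_I\ge0$. Since (H) implies (N), the $\phi_n$ are linearly independent.

By Lemma 3, $W_I$ and $W_{I'}$ have the same zeros when $I'$ arises from $I$ by exchanging one element. Any two $k$-element sets are connected by such exchanges. Since
$$W(w_1,xw_1,\dots,x^{k-1}w_1)=w_1^k\prod_{i<k}i!>0,$$
every $W_I$ is positive. Descartes' rule follows from (W2). ∎

The converse is proved in Section 6.

## 4. Proof of Theorem B

**Parts 1 and 2.** Given Theorem A, the argument is standard; compare [FMM]. The forms exist by counting dimensions. We treat $\mathcal A$. For $\mathcal B$, interchange the roles of $U$ and $V$.

Let $F\neq0$ be a combination of the powers $x^{\alpha_i+l}$ that is orthogonal to $V_{\mathbf m}$. We claim that $F$ has at least $|\mathbf m|$ sign changes. Suppose it has $k<|\mathbf m|$. Choose $\mathbf m'\le\mathbf m$ with $|\mathbf m'|=k+1$, and a nonzero $v\in V_{\mathbf m'}$ vanishing at those $k$ points. Since $\mathbf m'$ is an AT index, these zeros of $v$ are simple and there are no others. Then $\int Fv\ne0$, a contradiction.

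By Descartes' rule for real powers, $\mathcal A_{\mathbf n,\mathbf m}$ therefore has exactly $|\mathbf m|$ zeros, all simple, and all its $|\mathbf m|+1$ coefficients are nonzero. A two-dimensional space of solutions would contain a nonzero element with a vanishing coefficient. So the form is unique up to a scalar.

The forms $\mathcal A_{\mathbf n,\mathbf m}$ and $\mathcal A_{\mathbf n+\mathbf e_i,\mathbf m+\mathbf e_j}$ are independent, since they have different numbers of zeros. A nontrivial combination of them has at least $|\mathbf m|$ sign changes and at most $|\mathbf m|+1$ zeros with multiplicity. It therefore has no multiple zero. So the Wronskian of the two forms never vanishes, and their zeros strictly interlace.

**Part 3.** If $T\in\Pi_{|\mathbf n|}$, then $\langle T\rangle$ is the coefficient of $z^{|\mathbf n|-1}$ in $T$. Hence, for such $T$ and $0\le k\le|\mathbf n|$,
$$\langle z^lT\rangle=0\ \text{ for all } 0\le l<k\quad\Longleftrightarrow\quad T\in\Pi_{|\mathbf n|-k}.\tag{4}$$

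The function $G_{\boldsymbol\mu}$ is finite and positive on $Z$. So each element of $U_{\mathbf n}$ can be written uniquely as
$$A_T=\sum_{\zeta\in Z}\frac{T(\zeta)\,x^{\zeta-1}}{\omega'(\zeta)G_{\boldsymbol\mu}(\zeta)},\qquad T\in\Pi_{|\mathbf n|},$$
and $\int A_Tv=\langle T\hat v/G_{\boldsymbol\mu}\rangle$ for $v\in V_{\mathbf m}$.

Let $|\mathbf n|=|\mathbf m|+1$. By Lemma 1 and (4), $A_T\perp V_{\boldsymbol\mu}$ exactly when $\deg T\le d$. The remaining conditions are the $d$ equations $\langle T\rho_\nu\rangle=0$. By uniqueness they have rank $d$, and Cramer's rule gives the nonzero solution $T=Q$.

Let $|\mathbf m|=|\mathbf n|+1$. By Lemma 1, the Mellin transforms of elements of $V_{\mathbf m}$ have the unique form
$$G_{\boldsymbol\mu}\cdot\Big(\sum_\nu c_\nu\rho_\nu-P\Big),\qquad P\in\Pi_{|\mathbf n|+1-d}.$$
Orthogonality to $U_{\mathbf n}$ means vanishing on $Z$. If $d=0$, then $P$ is a multiple of $\omega$. If $d\ge1$, then $P$ must be the Lagrange interpolant of $\sum c_\nu\rho_\nu$ on $Z$. By (4), its degree bound is equivalent to
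$$\sum_\nu c_\nu\langle z^l\rho_\nu\rangle=0\qquad(0\le l\le d-2).$$
By uniqueness these equations have rank $d-1$. Cramer's rule gives $\sum c_\nu\rho_\nu=R$ up to a nonzero scalar. ∎

**Remark.** Assume (H) and $\alpha_1<\dots<\alpha_p<\alpha_1+1$. Theorem A and Andréief's identity show that every minor of the step-line moment matrix is positive. This verifies the nonvanishing of the shifted minors assumed for the bidiagonal factorizations in [M1], including the Laguerre case. For the Jacobi factors, see the criterion in [M2].

## 5. Proof of Theorem C

### 5.1. A criterion that counts poles and zeros

Let $\Phi$ be meromorphic, with zeros and poles that are real and bounded above. Let $\nu_\Phi(\lambda)$ be the number of poles minus the number of zeros in $[-\lambda,\infty)$, with multiplicity. A counting function of this kind is used for bell-shaped functions in [Kw]. Say that $\Phi$ has property $(P_N)$ if

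- $\nu_\Phi(\lambda)\ge N-1$ whenever $\Phi(-\lambda)=0$, and
- $\nu_\Phi(\lambda)\ge N$ for all large $\lambda$.

Clearly $(P_N)$ implies $(P_k)$ for $1\le k\le N$.

**Proposition 5.** *Let $\Phi=\prod_{k=1}^K(z+\lambda_k)^{-\epsilon_k}$ be in lowest terms, with $\lambda_1\le\dots\le\lambda_K$ and $\epsilon_k=\pm1$. Suppose $\Phi$ has $(P_N)$, and let $u$ be the function on $(0,1)$ with Mellin transform $\Phi$. Then $\det[D^{i-1}u(x_j)]_{i,j=1}^N$ does not take both signs on $0<x_1<\dots<x_N<1$.*

*Proof.* Let $E$ be a finite-dimensional space of real rational functions bounded at infinity. Expand a basis at infinity in the powers $(z+\lambda)^{-l}$, $l\ge0$. Call $E$ *$\lambda$-regular* if no two maximal minors of the coefficient matrix have opposite signs. Three facts hold for a $\lambda$-regular space $E$.

(i) $E$ is $\lambda'$-regular for every $\lambda'>\lambda$. Indeed, constants are unchanged, and for $l\ge1$
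$$(z+\lambda)^{-l}=\sum_{n\ge l}\binom{n-1}{l-1}(\lambda'-\lambda)^{n-l}(z+\lambda')^{-n}.$$
Pascal's triangle has nonnegative minors, so the Cauchy–Binet formula applies.

(ii) $(z+\lambda)^{\pm1}E$ is $\lambda$-regular, provided its elements are bounded at infinity. The columns are merely shifted.

(iii) If all elements of $E$ vanish at infinity, then $\mathbb R+E$ is $\lambda$-regular. Its nonzero maximal minors are those of $E$.

Let $\Phi_k$ be the product of the first $k$ factors, and let $\nu_k=\epsilon_1+\dots+\epsilon_k$. By $(P_N)$, we have $\nu_k\ge N-1$ whenever $\epsilon_k=-1$. Hence $\epsilon_1=\dots=\epsilon_{N-1}=1$, and $\nu_k\ge N-1$ for all $k\ge N-1$. So all elements of the spaces
$$E_k=\Pi_{\min(k+1,N)}\,\Phi_k$$
are bounded at infinity. We have $E_0=\mathbb R$ and
$$E_k=\mathbb R+(z+\lambda_k)^{-1}E_{k-1}\quad(1\le k<N),\qquad E_k=(z+\lambda_k)^{-\epsilon_k}E_{k-1}\quad(k\ge N).$$
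By (i)–(iii) and induction, $E_k$ is $\lambda_k$-regular. In particular $\Pi_N\Phi$ is $\lambda_K$-regular.

Since $\nu_K\ge N$, for $1\le i\le N$ we can write $z^{i-1}\Phi=\sum_{l\ge1}c_{il}(z+\lambda_K)^{-l}$. The coefficients grow at most geometrically, and
$$D^{i-1}u=x^{\lambda_K}\sum_{l\ge1}c_{il}\frac{y^{l-1}}{(l-1)!}.$$
Expand the determinant by the Cauchy–Binet formula. The nonzero maximal minors of $(c_{il})$ have one sign, and so do the generalized Vandermonde determinants in $y_1>\dots>y_N>0$. ∎

Write $\tau_k(u)=\det[D^{i+j}u]_{i,j=0}^{k-1}$ for the Wronskian of $u,Du,\dots,D^{k-1}u$ in the variable $y$.

**Proposition 6.** *Let $u$ be real analytic on $\Delta$, and let $\hat u$ be $G$ times finitely many factors $(z+t)^{\pm1}$ with $t$ real. If $\hat u$ has $(P_N)$, then $\tau_N(u)$ does not change sign.*

*Proof.* For a large integer $L$, let $\Phi_L$ be the quotient of monic polynomials whose zeros and poles are those of $\hat u$ in $[-L,\infty)$. It has $(P_N)$. Moreover
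$$\Phi_L(z)=\hat u(z)\,\frac{\prod_{j\le r}\Gamma(z+L+\theta'_j)}{\prod_{i\le q}\Gamma(z+L+\theta_i)},$$
where $\theta_i,\theta'_j\in(0,1]$ are congruent to $a_i,b_j$ modulo $1$.

Let $u_L$ be the function on $(0,1)$ with Mellin transform $\Phi_L$, extended by zero. Proposition 5 with $N=1$ shows that $u_L$ has one sign, and $\Phi_L(z)>0$ for large real $z$, so $u_L\ge0$. By Lemma 2(a), $C_Lu_L(x/L^s)\to u$ as distributions. The same then holds after applying any power of $D$.

Pass to a subsequence along which the sign in Proposition 5 is fixed. By Lemma 2(b), $\det[D^{i-1}u(x_j)]$ does not take both signs. Now let the points coalesce. ∎

**Proposition 7.** *If $N=|\mathbf m|\ge1$ and $G_{\mathbf m}$ has $(P_N)$, then $\tau_k(g_{\mathbf m})$ has no zeros for $1\le k\le N$.*

*Proof.* Choose $t_0<a_1$ and put
$$h(x)=x^{t_0}\int_x^{\sup\Delta}\xi^{-t_0-1}g_{\mathbf m}(\xi)\,d\xi,\qquad h_t=(D+t)h.$$
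Then $h_{t_0}=g_{\mathbf m}$, and $\hat h=G_{\mathbf m}/(z+t_0)$ has $(P_{N+1})$. By (F1), the functions $h,Dh,\dots,D^Nh$ have Mellin transforms $z^i\hat h$, so they are linearly independent.

The transform $\hat h_t=G_{\mathbf m}\cdot(z+t)/(z+t_0)$ has $(P_N)$ for $t=t_0$. It also has $(P_N)$ for all large $t$. Indeed, its counting function is at least that of $G_{\mathbf m}$, and its only possible new zero is $-t$.

For these values of $t$, take $U=\Pi_k(D)h$ and $U'=\Pi_k(D)h_t$. Then $U\cap U'=\Pi_{k-1}(D)h_t$ and $U+U'=\Pi_{k+1}(D)h$. By Proposition 6 and Lemma 3, $\tau_k(h_t)$ and $\tau_k(h)$ have the same zeros with the same multiplicities.

By multilinearity, $\tau_k(h_t)$ is a polynomial in $t$:
$$\tau_k(h_t)=t^k\tau_k(h)+t^{k-1}D\tau_k(h)+\cdots.$$
Suppose $\tau_k(h)$ has a zero of order $l\ge1$. Then $\tau_k(h_t)$ vanishes there to order $l$ for infinitely many $t$. So every coefficient of this polynomial vanishes there to order at least $l$. This is impossible for $D\tau_k(h)$. Hence $\tau_k(h)$ has no zeros, and neither does $\tau_k(h_{t_0})$. ∎

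### 5.2. The zeros of $G_{\mathbf m}$

By Lemma 1, condition (N) is necessary for all admissible indices to be AT. Assume it from now on. Then, within each residue class modulo $1$, every $a_i$ is at most every $b_j$.

In each class, match the $b_j$, in increasing order, with distinct members of the list $a_1,\dots,a_q$ for as long as possible. A matched pair $(a_i,b_h)$ contributes the factor $1/(z+a_i)_{b_h+m_h-a_i}$ to $G_{\mathbf m}$.

Let $\mathbf m$ be admissible. If $b_j$ is unmatched, then every $a_i$ in its class is matched to some $b_h\le b_j-1$. Thus $b_h+m_h\le b_j+m_j$, and no zero of $1/\Gamma(z+b_j+m_j)$ is cancelled. So the zeros of $G_{\mathbf m}$ are exactly the points
$$-(b_j+m_j+k),\qquad b_j\text{ unmatched},\quad k\ge0.\tag{5}$$
In particular, $b_*$ is the least unmatched $b_j$, if there is one.

The counting function of $G_{\mathbf m}$ is
$$\nu_{\mathbf m}(\lambda)=\sum_{i=1}^q(\lfloor\lambda-a_i\rfloor+1)_+-\sum_{j=1}^r(\lfloor\lambda-b_j\rfloor+1-m_j)_+ .$$
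For large $\lambda$ it is at least $|\mathbf m|$. For $s=0$ this follows from $a_j\le b_j$, and for $s\ge1$ the function tends to infinity.

If $M$ is an integer and all $m_j\le M+1$, then
$$\nu_{\mathbf m}(\xi+M)-|\mathbf m|\ge\Theta(\xi).\tag{6}$$
This follows from $(\lfloor\xi-b_j\rfloor+M+1-m_j)_++m_j\le\lfloor\xi-b_j\rfloor_++M+1$. For fixed $\xi$, equality holds in (6) when $\mathbf m=(M+1,\dots,M+1)$ and $M$ is large.

### 5.3. Sufficiency

Assume (Z), and let $\mathbf m\ne0$ be admissible. If $G$ has no zeros, then neither does $G_{\mathbf m}$, so $(P_{|\mathbf m|})$ holds.

Otherwise, we claim that $\Theta(\xi)\ge\Theta(b_*)$ for all $\xi\ge b_*$. Since $r\le q$, we have $\Theta(\xi+1)\ge\Theta(\xi)$. So it suffices to consider $b_*\le\xi<b_*+1$. On this interval:

- an unmatched $b_j$ contributes $0$ to $\Theta$;
- an unmatched $a_i$ contributes $\lfloor\xi-a_i\rfloor$;
- a matched pair $(a_i,b_h)$ contributes $\min(\lfloor\xi-a_i\rfloor,\ b_h-a_i)$.

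All these are nondecreasing in $\xi$, which proves the claim.

Put $M=\min_jm_j$. By (5), every zero $-\lambda$ of $G_{\mathbf m}$ has $\lambda\ge b_*+M$. By (6), the claim and (Z), we get $\nu_{\mathbf m}(\lambda)\ge|\mathbf m|-1$. So $(P_{|\mathbf m|})$ holds here too.

Proposition 7, Lemma 1 and (W1) now show that $\mathbf m$ is an AT index. The arguments of Section 4 for the number of zeros and for interlacing use only the AT property. They apply here because the auxiliary index $\mathbf m'$ can be chosen admissible.

### 5.4. Necessity

Suppose $\Theta(b_*)\le-2$, where $b_*=b_{j_*}$. Take $M$ large and put
$$\mathbf m=(M+1,\dots,M+1),\qquad \mathbf m'=\mathbf m-\mathbf e_{j_*},\qquad \lambda_0=b_*+M.$$
Both indices are admissible, and $G_{\mathbf m'}=(z+\lambda_0)G_{\mathbf m}$.

By (5), $G_{\mathbf m}$ has no zeros in $[-\lambda_0,\infty)$. Also by (5), $-\lambda_0$ is a zero of $G_{\mathbf m'}$, so it is not a pole of $G_{\mathbf m}$. By equality in (6), $G_{\mathbf m}$ has exactly
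$$\nu=|\mathbf m|+\Theta(b_*)\le|\mathbf m|-2$$
poles in this half-line. Call them $-\lambda_1\ge\dots\ge-\lambda_\nu$, and put $P_k=\prod_{i=1}^k(z+\lambda_i)$.

Since some $b_j$ is unmatched and $r\le q$, some $a_i$ is unmatched. So $G_{\mathbf m}$ has infinitely many poles. The largest pole $-\lambda$ of $P_\nu G_{\mathbf m}$ has $\lambda>\lambda_0$, and (F2) gives
$$\frac{P_\nu(D)g_{\mathbf m'}}{P_\nu(D)g_{\mathbf m}}\longrightarrow\lambda_0-\lambda<0\qquad(x\to0).$$
By (F1), both functions are positive near the right endpoint. Hence one of them changes sign. Call its index $\mathbf m^*$, and put $g=g_{\mathbf m^*}$ and $N=|\mathbf m^*|\ge\nu+1$.

By (F2), $P_k(D)g=o(P_{k-1}(D)g)$ at $0$ for $1\le k\le\nu$. Start from $P_\nu(D)g$. Apply (E) at $0$ with
$$H=P_{\nu-1}(D)g,\ \dots,\ P_0(D)g$$
in turn. Then apply (E) at the right endpoint with $H=D^{\nu+1}g,\dots,D^{N-1}g$ in turn.

The result is a nonzero element of $V_{\mathbf m^*}$ with at least $1+\nu+(N-1-\nu)=N$ sign changes. So $\mathbf m^*$ is not an AT index, even if multiplicities are ignored. ∎

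## 6. The converse in Theorem A

Let $s=0$, let the $a_i,b_j$ be distinct, and suppose all the Wronskians are positive. Then Descartes' rule holds by (W2), and (N) holds by Lemma 1. Put $A(z)=\prod_i(z+a_i)$ and $B(z)=\prod_j(z+b_j)$. To a sum $\sum c_n\phi_n$ associate the polynomial
$$P(z)=\sum_{j=1}^qc_j\frac{B(z)}{z+b_j}\in\Pi_q .$$
Then $P(-b_j)$ has the sign of $(-1)^{j-1}c_j$.

**Proof that $a_{q-1}<b_1$.** Fix $1\le k\le q-1$. Let $\mathbf m=(M+1,\dots,M+1)$ and $N=|\mathbf m|$. For $0\ne T\in\Pi_k$, write
$$T(D)g_{\mathbf m}=\sum_{n=1}^Nc_n\phi_n .$$
Apply (E) with $H=D^kg_{\mathbf m},\dots,D^{N-1}g_{\mathbf m}$. This gives arbitrarily small perturbations in $V_{\mathbf m}$ with at least $N-k$ zeros. By Descartes' rule, their first $q$ coefficients have at least $q-k$ sign changes. Therefore
$$\text{if all } P(-b_j)\ne0,\ \text{ then }\big(P(-b_j)\big)_{j=1}^q\text{ has at most } k-1\text{ sign changes.}\tag{7}$$

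For $n>q$, the rational function $B\hat\phi_n/G$ vanishes at every $-a_i$, by (N). Comparing Mellin transforms gives
$$P(-a_i)=E_i\,T(-a_i),\qquad E_i=\prod_{j=1}^q\frac1{(b_j+1-a_i)_M}.$$
For $i<i'$ we have $E_i/E_{i'}=O(M^{q(a_i-a_{i'})})\to0$ as $M\to\infty$.

Let $P_0=S(z)\prod_{i\le q-k}(z+a_i)$ with $0\neq S\in\Pi_k$. Choose $T$ by interpolation so that $P(-a_i)=P_0(-a_i)$ for the $k$ indices $i>q-k$. Lagrange's formula and the last estimate give $P(-a_i)\to0$ for $i\le q-k$. Hence $P\to P_0$, and $P_0$ also satisfies (7).

Now consider the sequence of nonzero numbers $\prod_{i\le q-k}(a_i-b_j)$, $j=1,\dots,q$. Suppose it has a sign change. By placing simple zeros of $S$ in at most $k-1$ of the gaps between the $-b_j$ where it has none, we obtain a $P_0$ with at least $k$ sign changes on these points. This contradicts (7).

So this sequence has constant sign for each $k$. Hence, for each $i\le q-1$, the sign of $a_i-b_j$ does not depend on $j$. Since $a_i<b_i$, we get $a_i<b_1$.

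**Proof that $a_q<b_1+1$.** Take $\mathbf m=(2,1,\dots,1)$ and write $g_{\mathbf m}=\sum_{n\le q+1}c_n\phi_n$. Comparing Mellin transforms gives
$$1=(z+b_1+1)P(z)+c_{q+1}A(z).$$
Setting $z=-b_1-1$ yields
$$(-1)^qc_{q+1}=\prod_{i=1}^q(b_1+1-a_i)^{-1}.$$

By (E), the positive function $g_{\mathbf m}$ has arbitrarily small perturbations $F\in V_{\mathbf m}$ with $(-1)^{j-1}F(x_j)>0$ at some points $x_1<\dots<x_{q+1}$. All minors of $[\phi_n(x_j)]$ are positive. So Cramer's rule shows that the last coefficient of $F$ has sign $(-1)^q$.

Hence $\prod_i(b_1+1-a_i)>0$. The first $q-1$ factors are positive, so the last one is too. ∎
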